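\documentclass[fleqn]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\avg}{\frac1m\sum_{k=0}^{m-1}}

\begin{document}

\title{The Exact Tradeoff for Star Search with Turn Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A searcher looks for a target that lies on one of $m$ rays, at an unknown
distance OPT from their common origin, and pays $d$ for every turn.
We determine all pairs $(c,B)$ for which a cost of at most $c\cdot\OPT+B$
can be guaranteed. We do so for every $m\ge2$, for deterministic and for
randomized strategies, and with or without a known lower bound on OPT.
On the line, the best randomized guarantee at the optimal ratio is
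$4.5911\ldots\cdot\OPT+1.0133\ldots\cdot d$, compared with the deterministic
$9\cdot\OPT+2d$ of Demaine, Fekete and Gal. The randomized result settles a
problem left open by these authors, and the deterministic result proves a
conjecture of Bose and De Carufel. Our main tool is a normal form: every
randomized strategy is dominated, at all distances at once, by a cyclic strategy
that samples one monotone function with a uniform offset. We also obtain
the sharp constant in the lower-order term, of order $\OPT/\ln^2\OPT$, by which
the optimal ratio can be undercut for distant targets.
\end{abstract}

\section{Introduction}

\subsection{Search games}
Someone who does not know where to look has to divide the effort among several
directions, and must return again and again to directions that were given up too early.
The standard model for this is {\em star search}, also called the
{\em cow-path problem}. A target is hidden on one of $m\ge2$ rays, at distance
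OPT from their common origin. A searcher starts at the origin and notices the
target only on reaching it. A strategy is judged by its {\em competitive ratio},
the worst ratio of its cost to OPT. The case $m=2$ is the linear-search problem.

The best deterministic ratio is $9$ on the line \cite{BN70}, and
$1+2M$ with $M=m^m/(m-1)^{m-1}$ in general \cite{G74,BCR93}. If the searcher may
randomize, and the hider knows only the distribution of the strategy, then the best ratio is
\[
1+2\min_{r>1}\psi(r),\qquad\text{where}\quad
\psi(r)=\frac{1+r+\cdots+r^{m-1}}{m\ln r};
\]
see \cite{BN70,AG03,KRT96,KMSY98,MY26}. On the line this equals $4.5911\ldots$.

\subsection{Turn cost and the additive term}
Demaine, Fekete and Gal \cite{DFG06} charge $d$ for each turn. A guarantee then has
the form $c\cdot\OPT+B$, and there are two coefficients to minimize. Their main
result is that at the ratio $c=1+2M$ the least deterministic additive term is
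$B=(M-m)d$; on the line this gives $9\cdot\OPT+2d$. Angelopoulos, Ars\'enio and
D\"urr \cite{AAD17} showed that the notion of duality used for the lower bound can
lead to false conclusions, and gave a corrected proof.

Two questions were left in \cite{DFG06}. The first is how $B$ decreases when $c$ is
allowed to grow. Bose and De Carufel \cite{BD14,BD17} answered it for deterministic
search on the line. They also studied the best ratio with $B=0$ when a lower bound
$\lambda$ on OPT is known. For $m$ rays they gave a strategy, proved it optimal
when $d/\lambda$ is small, and conjectured that it is always optimal \cite{BD14}.

The second question concerns randomization. It is shown in \cite{DFG06} that the ratio
$4.5911\ldots$ remains attainable on the line, with additive term $1.7955\ldots\cdot d$,
and it is observed that this term is not best possible. Its optimal value and the
randomized tradeoff are posed there as open problems. We know of no later solution, even for the line.

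\subsection{Other Related Work}
The main obstacle to randomized lower bounds for $m\ge3$ is that a strategy need not
visit the rays in cyclic order or with growing steps. The bounds of Kao, Ma, Sipser
and Yin \cite{KMSY98} and of Schuierer \cite{S03} rely on a reduction to cyclic
strategies. Ma and Yin \cite{MY26} recently supplied a detailed proof of this reduction for
the power-law hiding distributions of \cite{KMSY98}, and asked what happens for the truncated
distribution of \cite{S03}. They exchange adjacent steps and delete steps, as we do.
They control these moves by a stationarity condition for their particular distribution;
we use an averaging argument that works for every distribution.

Several other ingredients have precedents. Sorting the turning points of a deterministic strategy,
and comparing their growth with a geometric sequence, is classical; see \cite{AG03}.
Krizanc \cite{K26} applies this to the pooled turning points of a finite mixture
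of strategies on the line. Geometric steps with a uniform offset appear in
\cite{BN70,KRT96}. General monotone functions with a uniform offset, called bidding functions or profiles, are used
in recent work on online bidding; see, e.g., \cite{DSDA26}. Finally, L\'opez-Ortiz and
Schuierer \cite{LS01} showed that a deterministic searcher without turn cost can undercut
the optimal ratio by a term of order $1/\ln^2\OPT$, and that this order is best possible.

\subsection{Finite Games}
We will not need duality for infinite linear programs. The only game we solve is finite,
and for it we use the minimax theorem in the following form \cite{C83}.

\begin{prop}[Minimax theorem]\label{prop:minimax}
Let $(g_{wu})$ be a finite real matrix. Suppose that for every probability vector $p$
on the columns, some row $w$ has $\sum_u p_ug_{wu}\le0$. Then there is a probability
vector $\pi$ on the rows with $\sum_w\pi_wg_{wu}\le0$ for every column $u$.
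\end{prop}

To pass to the limit we use Helly's selection theorem: every sequence of nondecreasing
functions from $[0,\infty)$ to $[1,\infty]$ has a pointwise convergent subsequence.

\subsection{Our Results}
All results hold for every $m\ge2$, and all lower bounds hold for arbitrary strategies.
The formulas below are for the setting of \cite{DFG06}, where no lower bound on OPT is known.

$\bullet$ Every randomized strategy is dominated by a cyclic one that is described by a
single monotone function (Theorem~\ref{th:normal}). Hence cyclic strategies suffice against
every hiding distribution that treats the rays alike, including that of \cite{S03}.

$\bullet$ The optimal deterministic pairs $(c,B)$ are exactly
\[
c=1+\frac{2r^m}{r-1},\qquad B=(r+r^2+\cdots+r^{m-1})\,d,\qquad 1<r\le\frac m{m-1}
\]
(Theorem~\ref{th:det}). The main theorem of \cite{DFG06} is the endpoint $r=m/(m-1)$.

$\bullet$ The optimal randomized pairs are exactly
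\[
c=1+2\psi(r),\qquad B=\Bigl(\psi(r)-\frac1{\ln r}\Bigr)d,\qquad 1<r\le r_m,
\]
where $r_m$ minimizes $\psi$ (Theorem~\ref{th:rand}).

$\bullet$ Both theorems extend to a known lower bound on OPT. This proves the conjecture
of \cite{BD14}, along with its randomized counterpart (Corollary~\ref{co:ratio}).

$\bullet$ Let $c^*$ be the optimal ratio, deterministic or randomized. We find the supremum of all $\kappa$ for which
$c^*\OPT-\kappa\,\OPT/\ln^2\OPT$ can be guaranteed for large OPT (Theorem~\ref{th:lower}).

Section~\ref{sec:normal} sets up the model and proves the normal form.
Sections~\ref{sec:det} and~\ref{sec:rand} derive the deterministic and the randomized
tradeoff. Section~\ref{sec:lower} treats lower-order terms, and Section~\ref{sec:conc}
lists some remaining questions.

\section{Cyclic Strategies}\label{sec:normal}

\subsection{Excursions and Waste}
Fix $d\ge0$ and $\lambda\ge0$ with $\delta:=\lambda+d/2>0$. The searcher knows that
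$\OPT>\lambda$. The setting of \cite{DFG06} is $\lambda=0$, and the classical setting is $d=0$.
If $\lambda>0$, admitting $\OPT=\lambda$ changes no guarantee, because the cost is
nondecreasing in OPT.

A {\em deterministic strategy} is an infinite sequence of {\em excursions}. Each follows
some ray to a depth $x\ge\lambda$ and returns to the origin. As in \cite{DFG06}, an
unsuccessful excursion costs $2x+d$, where $d$ includes any charge for changing rays at
the origin. The excursion that finds the target costs OPT. More general trajectories gain
nothing: further turns between two visits to the origin only add cost, and
excursions of depth less than $\lambda$ can be omitted. A {\em randomized strategy} is a
probability distribution over deterministic ones. A strategy {\em guarantees} $(c,B)$ if
its expected cost is at most $c\cdot\OPT+B$ for every target.

A change of variables removes $d$ and $\lambda$. Call
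\[
y=\frac{x+d/2}{\delta}\ge1\qquad\text{and}\qquad u=\frac{\OPT+d/2}{\delta}>1
\]
the {\em size} of an excursion and the {\em level} of the target. An excursion on the
right ray succeeds if and only if $y\ge u$. The {\em waste} $W$ is the total size of the
excursions made before the first successful one; it is infinite if none succeeds.
The cost of the search is $\OPT+2\delta W$. Thus, if we write
\begin{equation}\label{eq:dict}
c=1+2a,\qquad B=ad-(d+2\lambda)\gamma,
\end{equation}
then a strategy guarantees $(c,B)$ if and only if
\begin{equation}\label{eq:goal}
\E W\le au-\gamma\qquad\text{for every ray and every level }u>1.
\end{equation}
For given $a$, we want to maximize $\gamma$.

\subsection{Sorting a Finite Strategy}
Let $U\subset(1,\infty)$ be finite, with largest element $\omega$. A {\em word} is a
sequence $w=(y_1,\ldots,y_t)$ of at most $m|U|$ elements of $U$, in which $\omega$ occurs
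at least $m$ times. For $u\in U$ put
\[
N_i(u)=\#\{j\le i: y_j\ge u\},\qquad L_w(u)=\frac1m\sum_{i=1}^t y_i\,\bigl(m-N_i(u)\bigr)_+,
\]
where $x_+=\max\{x,0\}$. Suppose that excursions of sizes $y_1,\ldots,y_t$ are assigned to the rays in any way.
After the $i$th excursion, at least $(m-N_i(u))_+$ rays have not been searched to level
$u$, and for each of these rays that excursion is waste. So $L_w(u)$ is a lower bound on the
waste at level $u$, averaged over the rays.

Simply sorting a word can increase $L_w(u)$. The next lemma gets around this. If exchanging
two letters does not help, then one does at least as well by a lottery between deleting the smaller
letter and raising it to the larger.

\begin{lemma}[Sorting]\label{le:sort}
For any weights $p:U\to[0,\infty)$, the minimum of $C(w)=m\sum_{u\in U}p(u)L_w(u)$ over
all words is attained by a nondecreasing word.
\end{lemma}

\begin{proof}
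There are finitely many words. Let $w$ be a shortest minimizer, and suppose that
$z:=y_i>y:=y_{i+1}$. We write $p\{\cdots\}$ for the total weight of a subset of $U$, and
all counts $N_l$ refer to $w$. Put
\[
\alpha=p\{u\le y: N_{i-1}(u)\le m-2\},\qquad
\beta=p\{y<u\le z: N_{i-1}(u)\le m-1\}.
\]
Exchanging the two letters affects only positions $i$ and $i+1$. With $j=N_{i-1}(u)$,
their contribution to $mL_w(u)$ changes as follows:
\[
\begin{array}{lll}
u\le y: & \text{from } z(m-j-1)_++y(m-j-2)_+ & \text{to } y(m-j-1)_++z(m-j-2)_+,\\[2pt]
y<u\le z: & \text{from } (z+y)(m-j-1)_+ & \text{to } y(m-j)_++z(m-j-1)_+.
\end{array}
\]
For $u>z$ it does not change. So $C$ changes by $y\beta-(z-y)\alpha$, and minimality gives
\begin{equation}\label{eq:swap}
(z-y)\alpha\le y\beta.
\end{equation}

Let $w^-$ arise from $w$ by deleting the letter $y_{i+1}$, and $w^+$ by replacing it with $z$.
Both are words, since $y<\omega$. We claim that
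\begin{equation}\label{eq:lottery}
(z-y)\,C(w^-)+y\,C(w^+)-z\,C(w)\le0.
\end{equation}
Group the terms on the left by their position in $w$. Positions up to $i$ contribute zero.
Position $i+1$ is absent from $w^-$. It has the factor $yz$ in both $yC(w^+)$ and $zC(w)$,
and the counts in $w^+$ are at least those in $w$. So its contribution is at most zero.

At a position $l>i+1$, the deletion lowers $N_l(u)$ by one for $u\le y$, and the
replacement raises $N_l(u)$ by one for $y<u\le z$. So this position contributes
$y_l\bigl((z-y)\alpha_l-y\beta_l\bigr)$, where
\[
\alpha_l=p\{u\le y: N_l(u)\le m\},\qquad \beta_l=p\{y<u\le z: N_l(u)\le m-1\}.
\]
If $\alpha_l=0$, this is at most zero. Otherwise some $u_0\le y$ has $N_l(u_0)\le m$.
The letter $y_{i+1}$ is counted for $u_0$ but not for any $u>y$. Hence $N_l(u)\le m-1$ for
all $u>y$, which gives $\beta_l\ge\beta$. Moreover $\alpha_l\le\alpha$, because
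$N_l(u)\ge N_{i-1}(u)+2$ for $u\le y$. By \eqref{eq:swap}, the contribution is again at most zero.
This proves \eqref{eq:lottery}.

Since $C(w^+)\ge C(w)$, it follows that $C(w^-)\le C(w)$. So $w^-$ is a shorter minimizer,
a contradiction.
\end{proof}

\subsection{A Normal Form}

\begin{defi}[Profiles]
A {\em profile} is a nondecreasing function $Y:[0,\infty)\to[1,\infty)$. Let
$n_Y(u)\in[0,\infty]$ be the length of the interval $\{s: Y(s)<u\}$, and put
\[
T(s)=\int_0^sY(t)\,dt,\qquad L_Y(u)=\avg T\bigl(n_Y(u)+k\bigr).
\]
The strategy $S_Y$ draws an offset $\xi\in[0,1)$ and a ray $\rho\in\mathbb Z_m$, uniformly and
independently. For $i=0,1,2,\ldots$ it makes an excursion of size $Y(i+\xi)$ on ray $\rho+i$.
\end{defi}

\begin{lemma}\label{le:profile}
The expected waste of $S_Y$ at level $u$ is $L_Y(u)$, on every ray.
\end{lemma}

\begin{proof}
Let $n=n_Y(u)$. If $n=\infty$, both quantities are infinite. Otherwise, almost surely the
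excursions of size less than $u$ are those with $i+\xi<n$. They are followed by $K$
excursions on wrong rays and then by the successful one, where $K$ is uniform on
$\{0,\ldots,m-1\}$ and independent of $\xi$. Given $K=k$, the expected waste is
$\E\sum_{i:\,i+\xi<n+k}Y(i+\xi)=T(n+k)$.
\end{proof}

\begin{theo}[Normal form]\label{th:normal}
Take any randomized strategy, and let $\ell(u)$ be its expected waste at level $u$, averaged
over the $m$ rays. Then there is a profile $Y$ with $L_Y(u)\le\ell(u)$ for all $u>1$.
\end{theo}

\begin{proof}
The function $\ell$ is nondecreasing, so $J=\{u>1:\ell(u)<\infty\}$ is an interval with left
endpoint $1$. We may assume that it is not empty. We first treat a finite set $U\subset J$, with
largest element $\omega$.

{\em Step 1: a random word.} Almost surely, every ray is searched to level $\omega$.
Keep only those excursions that are the first to reach some level of $U$ on their ray, and round
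their sizes down to $U$. This does not increase the waste at any level of $U$.
At most $m|U|$ excursions remain, and exactly $m$ of them have size $\omega$. So their sizes form a
random word $w$, and $\E L_w(u)\le\ell(u)$ for all $u\in U$.

{\em Step 2: a random nondecreasing word.} By Step 1 and Lemma~\ref{le:sort}, for every probability
vector $p$ on $U$ some nondecreasing word $w$ has $\sum_up(u)(L_w(u)-\ell(u))\le0$.
Proposition~\ref{prop:minimax} gives a random nondecreasing word $w$ with
$\E L_w(u)\le\ell(u)$ for all $u\in U$.

{\em Step 3: a profile for $U$.} For $0<v\le\omega$, let $n_w(v)$ be the number of letters of $w$
that are less than $v$. Since $w$ is nondecreasing, for $u\in U$ we have
\[
L_w(u)=\avg\ \sum_{i\le n_w(u)+k}y_i=\avg\int_0^\omega\bigl(n_w(u)+k-n_w(v)\bigr)_+\,dv.
\]
Put $\bar n=\E n_w$ and $Y_U(s)=\max\{u\in U:\bar n(u)\le s\}$. This is a profile, as
$\bar n(\min U)=0$. For $0<v\le\omega$, we have $Y_U(s)\ge v$ if and only if $s\ge\bar n(v)$.
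Hence $n_{Y_U}(v)=\bar n(v)$ and $\int_0^tY_U=\int_0^\omega(t-\bar n(v))_+\,dv$.
By Jensen's inequality, for $u\in U$,
\[
L_{Y_U}(u)=\avg\int_0^\omega\bigl(\bar n(u)+k-\bar n(v)\bigr)_+\,dv\le\E L_w(u)\le\ell(u).
\]

{\em Step 4: the limit.} Choose finite sets $U_1\subset U_2\subset\cdots\subset J$ whose union is
dense in $J$, and write $Y_j=Y_{U_j}$. By Helly's theorem we may assume that $Y_j$ converges
pointwise to a nondecreasing $Y:[0,\infty)\to[1,\infty]$. Define $n_Y$ and $L_Y$ by the same formulas as before.
Fix $u\in J$, and for large $j$ choose $u_j\in U_j$ with $u_j\le u$ and $u_j\to u$. If $Y(s)<u$, then
$Y_j(s)<u_j$ for large $j$. Thus $n_Y(u)\le\liminf_j n_{Y_j}(u_j)$, and Fatou's lemma gives
\[
L_Y(u)\le\liminf_j L_{Y_j}(u_j)\le\liminf_j\ell(u_j)\le\ell(u).
\]
For $u\notin J$ there is nothing to prove.

It remains to check that $Y$ is finite. If $J$ is bounded, then $Y\le\sup J$. Otherwise, suppose
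that the interval $\{s:Y(s)<\infty\}$ has finite length $s^*$. Then $n_Y(u)\to s^*$ as $u\to\infty$.
So for large $u$ we have $n_Y(u)+1>s^*$, and hence $L_Y(u)=\infty>\ell(u)$, a contradiction.
\end{proof}

In particular, a bound $\E W\le h(u)$ of any shape can be guaranteed if and only if some profile
has $L_Y\le h$. We also obtain the reduction to cyclic strategies for all hiding distributions
that treat the rays alike.

\begin{coro}\label{co:cyclic}
Let the ray of the target be uniform, and let its distance be independent of the ray, with any
distribution on $(\lambda,\infty)$. For every strategy there is a deterministic cyclic strategy with
nondecreasing steps whose expected cost is no larger. The same holds for the expected ratio of
cost to $\OPT$.
\end{coro}

\begin{proof}
Each objective is a constant plus $\int\ell\,dP$ for some nonnegative measure $P$ on the levels.
By Theorem~\ref{th:normal} and Lemma~\ref{le:profile}, some $S_Y$ does at least as well.
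Hence so does at least one outcome of $(\xi,\rho)$.
\end{proof}

\section{Deterministic Strategies}\label{sec:det}

A deterministic searcher is judged on the worst ray. For this measure the classical sorting
argument is enough, and we include it for completeness. Given sizes
$1\le z_1\le z_2\le\cdots$, we write $z_0=1$ and $T_n=z_1+\cdots+z_n$.
The cyclic strategy with these sizes has waste at most $T_{n+m-1}$ at all levels $u\le z_{n+1}$.

\begin{lemma}\label{le:det}
For every deterministic strategy that finds all targets, there is an unbounded sequence
$1\le z_1\le z_2\le\cdots$ with the following property. For all $n\ge0$ and $u>z_n$, the waste at
level $u$ is at least $T_{n+m-1}$ on some ray.
\end{lemma}

\begin{proof}
Delete each excursion that goes no deeper than an earlier one on the same ray. On every ray, the
remaining excursions of size less than $u$ now precede the first one of size at least $u$.
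So there are finitely many of them, and all remaining sizes can be sorted as $z_1\le z_2\le\cdots$.
Let $u>z_n$, and consider the last ray to be searched to level $u$. Before that happens, the searcher
completes all excursions of size less than $u$, of which there are at least $n$, and at least
$m-1$ others. Their total size is at least $T_{n+m-1}$.
\end{proof}

Let $\varphi(r)=r^m/(r-1)$. This function decreases from $\infty$ to $M$ on $(1,\frac m{m-1}]$,
and it increases afterwards.

\begin{theo}\label{th:det}
No deterministic strategy guarantees a pair $(c,B)$ with $c<1+2M$. Let $c\ge1+2M$, and write
$c=1+2\varphi(r)$ with $1<r\le\frac m{m-1}$. Then the least $B$ that a deterministic strategy can guarantee is
\[
B=\frac{r^m-r}{r-1}\,d-\frac{2r}{r-1}\,\lambda.
\]
It is attained by the cyclic strategy with depths $x_i=(\lambda+d/2)r^i-d/2$, $i\ge1$.
\end{theo}

\begin{proof}
By \eqref{eq:dict}, the claim for $a=\varphi(r)$ is that the largest $\gamma$ in \eqref{eq:goal} is $r/(r-1)$.
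The stated strategy has sizes $z_i=r^i$. For $r^n<u\le r^{n+1}$, its waste is at most
\[
T_{n+m-1}=\varphi(r)\,r^n-\frac r{r-1}\le\varphi(r)\,u-\frac r{r-1}.
\]

Conversely, let a deterministic strategy satisfy \eqref{eq:goal} for some $a$ and $\gamma$.
Letting $u\downarrow z_n$ in Lemma~\ref{le:det} gives $T_{n+m-1}\le az_n-\gamma$ for all $n\ge0$.
With $Z_n=T_n+\gamma$, this reads
\begin{equation}\label{eq:detrec}
Z_{m-1}\le a,\qquad Z_{n+m-1}\le a\,(Z_n-Z_{n-1})\quad(n\ge1).
\end{equation}
Take any $n_0$ with $Z_{n_0}>0$, and put $q=\inf_{n>n_0}Z_n/Z_{n-1}\ge1$.
Dividing by $Z_{n-1}$ gives $q^m\le a(Z_n/Z_{n-1}-1)$ for all $n>n_0$. So $a>0$ and $q^m\le a(q-1)$.
Thus $q>1$ and $a\ge\varphi(q)\ge M$, which proves the first assertion.

If $a=\varphi(r)$ with $r\le\frac m{m-1}$, then $\varphi(q)\le a$ forces $q\ge r$.
We may assume $\gamma>0$, and so we may take $n_0=0$. Now
$\gamma r^{m-1}\le Z_{m-1}\le a=r^m/(r-1)$, that is, $\gamma\le r/(r-1)$.
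\end{proof}

For $\lambda=0$, the choice $r=m/(m-1)$ gives the term $(M-m)d$ of \cite{DFG06,AAD17}, and
the choice $m=2$ gives the curve of \cite{BD14}.

\section{Randomized Strategies}\label{sec:rand}

\subsection{Tradeoff between Ratio and Additive Term}
The function $\mu\mapsto\ln\psi(e^\mu)=\ln\sum_{k<m}e^{k\mu}-\ln(m\mu)$ is strictly convex on
$(0,\infty)$ and tends to infinity at both ends. So $\psi$ has a unique minimizer $r_m$. It
decreases from $\infty$ on $(1,r_m]$, and it increases afterwards.

\begin{theo}\label{th:rand}
No randomized strategy guarantees a pair $(c,B)$ with $c<1+2\psi(r_m)$. Let $c\ge1+2\psi(r_m)$, and
write $c=1+2\psi(r)$ with $1<r\le r_m$. Then the least $B$ that a randomized strategy can guarantee is
\[
B=\psi(r)\,d-\frac{d+2\lambda}{\ln r}.
\]
It is attained by visiting the rays cyclically from a uniformly random ray, with depths
$x_i=(\lambda+d/2)r^{i+\xi}-d/2$ for $i\ge0$, where $\xi$ is uniform in $[0,1)$.
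\end{theo}

\begin{proof}
By \eqref{eq:dict}, the claim for $a=\psi(r)$ is that the largest $\gamma$ in \eqref{eq:goal} is $1/\ln r$.
The stated strategy is $S_Y$ for $Y(s)=r^s$. Here $T(s)=(r^s-1)/\ln r$ and $r^{n_Y(u)}=u$, so
by Lemma~\ref{le:profile} the expected waste is
\[
L_Y(u)=\avg\frac{ur^k-1}{\ln r}=\psi(r)\,u-\frac1{\ln r}.
\]

Conversely, let any strategy satisfy \eqref{eq:goal} for some $a$ and $\gamma$.
By Theorem~\ref{th:normal}, some profile $Y$ has $L_Y(u)\le au-\gamma$ for all $u>1$.
Put $Z=T+\gamma$. We have $n_Y(u)\ge0$ for all $u$, and $n_Y(u)\ge s$ for $u>Y(s)$.
Letting $u\downarrow1$ and $u\downarrow Y(s)$, respectively, we get
\begin{equation}\label{eq:randrec}
\avg Z(k)\le a,\qquad \avg Z(s+k)\le a\,Y(s)\quad(s\ge0).
\end{equation}
Take any $s_0$ with $Z(s_0)>0$, and put $\nu=\inf_{s\ge s_0}Y(s)/Z(s)\ge0$. Since $Z$ is an
indefinite integral of $Y$, we have $Z(s+k)\ge e^{k\nu}Z(s)$ for $s\ge s_0$. Dividing the second
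inequality in \eqref{eq:randrec} by $Z(s)$ shows that $a>0$, and taking the infimum over $s$ gives
\[
\avg e^{k\nu}\le a\nu.
\]
Thus $\nu>0$ and $a\ge\psi(e^\nu)\ge\psi(r_m)$, which proves the first assertion.

If $a=\psi(r)$ with $r\le r_m$, then $\psi(e^\nu)\le a$ forces $e^\nu\ge r$.
We may assume $\gamma>0$, and so we may take $s_0=0$. Then $Z(k)\ge\gamma r^k$, and the first
inequality in \eqref{eq:randrec} yields
\[
a\ge\gamma\cdot\avg r^k=\gamma\,a\ln r.
\]
Hence $\gamma\le1/\ln r$.
\end{proof}

For $m=2$, $\lambda=0$ and $r=r_2$, this strategy is the one suggested in \cite{DFG06}. The new content
is that no strategy does better, at any point of the curve. On the line with $\lambda=0$, the optimal guarantees are
\[
\Bigl(1+\frac{r+1}{\ln r}\Bigr)\OPT+\frac{r-1}{2\ln r}\,d,\qquad 1<r\le r_2=3.5911\ldots
\]
Table~\ref{tab} compares the endpoints of the two tradeoffs. At the other end, as $c\to\infty$, the
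additive term tends to $(m-1)d$ without randomization and to $(m-1)d/2$ with it.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|cc|ccc|}
\hline
 & \multicolumn{2}{c|}{deterministic} & \multicolumn{3}{c|}{randomized}\\
$m$ & $c$ & $B/d$ & $r_m$ & $c$ & $B/d$\\
\hline
2 & 9 & 2 & 3.591 & 4.591 & 1.013\\
3 & 14.5 & 3.75 & 2.011 & 7.732 & 1.935\\
4 & 19.963 & 5.481 & 1.622 & 10.842 & 2.853\\
5 & 25.414 & 7.207 & 1.448 & 13.942 & 3.771\\
\hline
\end{tabular}
\end{center}
\caption{The optimal ratio and the least additive term at that ratio, for $\lambda=0$ (rounded).}
\label{tab}
\end{table}

\subsection{Searching without an Additive Term}
Let $d,\lambda>0$, and suppose that we insist on $B=0$. In Theorem~\ref{th:det}, the least
additive term is at most zero if and only if $r^{m-1}\le1+2\lambda/d$. In Theorem~\ref{th:rand},
the condition is $\frac1m\sum_{k<m}r^k\le1+2\lambda/d$. In both cases $c$ decreases with $r$,
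so the largest admissible $r$ is best. This proves the following.

\begin{coro}\label{co:ratio}
Let $d,\lambda>0$. The optimal deterministic competitive ratio is $1+2\varphi(r)$ with
\[
r=\min\Bigl\{\frac m{m-1},\ \Bigl(1+\frac{2\lambda}d\Bigr)^{1/(m-1)}\Bigr\}.
\]
The optimal randomized competitive ratio is $1+2\psi(\min\{r_m,\hat r\})$, where $\hat r>1$ solves
$1+\hat r+\cdots+\hat r^{m-1}=m(1+2\lambda/d)$.
\end{coro}

When the deterministic minimum is attained by the second entry, the strategy of Theorem~\ref{th:det}
is the one that Bose and De Carufel \cite{BD14} conjectured to be optimal. On the line,
$\hat r=1+4\lambda/d$. So a randomized searcher keeps the ratio $4.5911\ldots$ exactly when
$d\le4\lambda/(r_2-1)=1.543\ldots\cdot\lambda$.

\section{Lower-Order Terms}\label{sec:lower}

So far the guarantee was an affine function of OPT. A searcher who accepts a higher cost for
nearby targets can save an unbounded amount for distant ones. We now determine how much.

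\begin{theo}\label{th:lower}
For deterministic strategies put
\[
c^*=1+2M,\qquad \kappa^*=\frac{m(m-1)M}{4}\,\ln^2\frac m{m-1},
\]
and for randomized strategies put
\[
c^*=1+2\psi(r_m),\qquad \kappa^*=\frac{\ln r_m}{4m}\sum_{k=0}^{m-1}k^2r_m^k.
\]
In either case, a cost of at most $c^*\OPT-\kappa\,\OPT/\ln^2\OPT$ for all sufficiently large
$\OPT$ can be guaranteed if $\kappa<\kappa^*$, and cannot be guaranteed if $\kappa>\kappa^*$.
\end{theo}

On the line, $\kappa^*=2\ln^22$ without randomization and $\kappa^*=c^*/8$ with it.
The lower bounds use a variant of Kneser's oscillation criterion; see \cite{ES95} for
related criteria for delay equations. Given a locally integrable function $v\ge0$, call $f$
a {\em moving average of $v$ of mass $A$} if $f(s)=\int v(s+\tau)\,K(d\tau)$ for a nonnegative
measure $K$ on $[0,m]$ of total mass $A$.

\begin{lemma}\label{le:kneser}
Let $Q$ and $V$ be moving averages of $v$ of the same mass, with $Q$ locally absolutely continuous.
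Let $\eta,\beta>0$, and suppose that $-Q'(s)\ge\eta/s^2+V(s)^2/(4\beta)$ for almost all $s\ge s_0>0$.
Then $\eta\le\beta$.
\end{lemma}

\begin{proof}
Let $A$ be the common mass. Tonelli's theorem gives
$\int_{s_0}^{t-m}Q\le A\int_{s_0}^tv$ and $A\int_{s_0+m}^tv\le\int_{s_0}^tV$.
Since $Q$ is nonincreasing, it follows that $\int_{s_0}^tQ\le\int_{s_0}^tV+O(1)$ as $t\to\infty$.
Multiply the hypothesis by $s$, use $sV^2/(4\beta)\ge V-\beta/s$, and integrate by parts.
As $Q(t)\ge0$, we get
\[
s_0Q(s_0)+\int_{s_0}^tQ\ \ge\ (\eta-\beta)\ln\frac t{s_0}+\int_{s_0}^tV.
\]
So $(\eta-\beta)\ln t$ is bounded from above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Write $c^*=1+2a$. The cost is $\OPT+2\delta W$, where $\delta u=\OPT+d/2$ and $\ln u\sim\ln\OPT$.
So it suffices to show that $\kappa^*/2$ is the supremum of all $\theta>0$ for which some strategy has
\begin{equation}\label{eq:theta}
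\E W\le au-\theta u/\ln^2u\qquad\text{on every ray, for all large }u.
\end{equation}

{\em Randomized strategies.} Let $r=r_m$, $\mu=\ln r$ and $\sigma=\frac1m\sum_kk^2r^k$, where
sums run over $0\le k<m$. Then $\kappa^*/2=\mu\sigma/8$. From $a=\psi(r)$ and $\psi'(r)=0$ we have
\begin{equation}\label{eq:moments}
\frac1m\sum_kr^k=a\mu,\qquad\frac1m\sum_kkr^k=a.
\end{equation}

For the upper bound, let $Z(s)=\sqrt s\,r^s$, and take a profile with $Y=Z'$ for large $s$.
Then $T=Z+O(1)$. Every large $u$ equals $Y(s)=Z(s)(\mu+\frac1{2s})$ for $s=n_Y(u)$.
Expanding $\sqrt{1+k/s}$ and using \eqref{eq:moments}, we get
\[
L_Y(u)=Z(s)\Bigl(a\mu+\frac a{2s}-\frac\sigma{8s^2}+O(s^{-3})\Bigr)
=au-\bigl(1+o(1)\bigr)\frac{\mu\sigma}8\cdot\frac u{\ln^2u},
\]
since $Z(s)\sim u/\mu$ and $s\sim(\ln u)/\mu$.

For the lower bound, assume \eqref{eq:theta} and take $Y$ from Theorem~\ref{th:normal}. It is unbounded,
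since $L_Y$ is finite. As in \eqref{eq:randrec}, for all $s$ from some $s_0>0$ on,
\begin{equation}\label{eq:randtheta}
\frac1m\sum_kT(s+k)\le\Bigl(a-\frac\theta{\ln^2Y(s)}\Bigr)Y(s).
\end{equation}
The argument following \eqref{eq:randrec}, with $Z=T$, shows that $v:=Y/T-\mu\ge0$ on $[s_0,\infty)$.
Put
\[
V_k(s)=\int_s^{s+k}v(t)\,dt,\qquad V=\frac1{2m}\sum_kkr^kV_k,\qquad
Q(s)=\frac1m\sum_kr^k\int_s^{s+k}(s+k-t)\,v(t)\,dt.
\]
Both $V$ and $Q$ are moving averages of $v$ of mass $\sigma/2$. We have
$T(s+k)/T(s)=r^ke^{V_k}\ge r^k(1+V_k+V_k^2/2)$. Dividing \eqref{eq:randtheta} by $T(s)$ and using
\eqref{eq:moments}, we find that almost everywhere
\[
-Q'=av-\frac1m\sum_kr^kV_k\ \ge\ \frac{\theta\mu}{\ln^2Y}+\frac1{2m}\sum_kr^kV_k^2
\ \ge\ \frac{\theta\mu}{\ln^2Y}+\frac{2V^2}\sigma.
\]
The last step is the Cauchy--Schwarz inequality. Since $Q\ge0$, the function $V_1$ is square integrable,
so $\int_{s_0}^sv=O(\sqrt s)$. Hence $\ln Y(s)\le\ln T(s+1)=\mu s+o(s)$.
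For large $s$, Lemma~\ref{le:kneser} therefore applies with $\beta=\sigma/8$ and any positive $\eta<\theta/\mu$.
This gives $\theta\le\mu\sigma/8$.

{\em Deterministic strategies.} Now let $r=\frac m{m-1}$, $\mu=\ln r$ and $\sigma=m(m-1)$.
Then $a=M=mr^{m-1}$ and $\kappa^*/2=a\mu^2\sigma/8$.

For the upper bound, let $Z_n=\sqrt n\,r^n$, and take nondecreasing sizes with $z_n=Z_n-Z_{n-1}$ for
large $n$. Then $T_n=Z_n+O(1)$, $Z_n\sim mz_n$ and $n\sim(\ln z_n)/\mu$. So
\begin{align*}
az_n-T_{n+m-1}&=r^{m-1}Z_n\Bigl(m-(m-1)\sqrt{1-\tfrac1n}-\sqrt{1+\tfrac{m-1}n}\,\Bigr)+O(1)\\
&\sim r^{m-1}Z_n\,\frac{\sigma}{8n^2}\sim\frac{a\mu^2\sigma}8\cdot\frac{z_n}{\ln^2z_n}.
\end{align*}
The cyclic strategy has waste at most $T_{n+m-1}$ for $z_n<u\le z_{n+1}$, and the right side of
\eqref{eq:theta} is increasing for large $u$. Hence \eqref{eq:theta} holds for every $\theta<\kappa^*/2$.

For the lower bound, assume \eqref{eq:theta}. Lemma~\ref{le:det} gives
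$T_{n+m-1}\le(a-\theta/\ln^2z_n)z_n$ for large $n$. The argument following \eqref{eq:detrec}, with
$Z_n=T_n$, shows that $v_n:=\ln(T_n/T_{n-1})-\mu\ge0$ for large $n$.
Dividing by $r^{m-1}T_n$, we get
\[
e^{v_{n+1}+\cdots+v_{n+m-1}}\le\Bigl(1-\frac\theta{a\ln^2z_n}\Bigr)\bigl(m-(m-1)e^{-v_n}\bigr).
\]
Let $g(x)=(m-1)x-\ln(m-(m-1)e^{-x})$. This function is strictly increasing on $[0,\infty)$, and
$g(x)\sim\sigma x^2/2$ as $x\to0$. Put
\[
v(s)=v_{\lfloor s\rfloor},\qquad V=\frac\sigma2\,v,\qquad
Q(s)=\sum_{j=0}^{m-2}(m-1-j)\int_{s+j}^{s+j+1}v(t)\,dt.
\]
Again $V$ and $Q$ are moving averages of $v$ of mass $\sigma/2$. Taking logarithms above, we get for $n<s<n+1$
\[
-Q'(s)=(m-1)v_n-(v_{n+1}+\cdots+v_{n+m-1})\ \ge\ \frac\theta{a\ln^2z_n}+g(v_n).
\]
Since $Q\ge0$, the series $\sum_ng(v_n)$ converges. So $v_n\to0$, and
$\ln z_n\le\ln T_n=\mu n+o(n)$. For large $s$, Lemma~\ref{le:kneser} therefore applies with any
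$\beta>\sigma/8$ and any positive $\eta<\theta/(a\mu^2)$. This gives $\theta\le a\mu^2\sigma/8$.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have described all affine guarantees for star search with turn cost, both deterministic and
randomized. After a shift of all depths by $d/2$, every optimal pair is attained by a geometric
strategy, and the growth factor of that strategy selects the point on the tradeoff curve.

The normal form uses only the sizes of the excursions. It therefore also applies when the cost of
an excursion is any continuous, strictly increasing, unbounded and positive function of its depth.
It does rely on the symmetry of the rays and on an unlimited supply of random bits.
Turn costs that depend on the ray remain open, as does star search with a bounded number of random
bits \cite{K26}. Theorem~\ref{th:lower} also leaves the borderline case $\kappa=\kappa^*$ undecided.

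\end{document}
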